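\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\risk}{\mathcal R^{(p)}_n}
\newcommand{\mb}{\mathfrak b}
\newcommand{\rd}{\mathrm d}
\newcommand{\law}{\stackrel{\mathrm{law}}{=}}
\newcommand{\step}[1]{\par\smallskip$\mathbf{#1^0}.$\ }

\title{A short proof of structural adaptation in the density model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

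\begin{abstract}
Lepski and Rebelles found the pointwise minimax and adaptive rates for a
density on $\bR^2$ that factorizes after an unknown rotation. We give a short,
self-contained proof of these rates under the same assumptions. The minimax
estimator is the max--min of a matrix of medians, and its analysis rests on one
identity in law and one variance computation.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent copies of the random vector
\[
X=Q\xi,\qquad Q\in\cQ,
\]
where $\xi\in\bR^2$ has independent coordinates and $\cQ$ is a known finite set
of rotations of the plane. Neither $Q$ nor the law of $\xi$ is known. The target
is the value of the density $f$ of $X$ at a fixed point $x\in\bR^2$, and an
estimator $\widetilde f$ has the risk
\[
\risk[\widetilde f,f]=\big(\bE_f|\widetilde f-f(x)|^p\big)^{1/p},
\qquad 1\le p<\infty .
\]

\begin{definition}
The class $\cF(\beta,L,\cQ)$ consists of the densities
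$f(y)=g_1(q^Ty)\,g_2(q_\perp^Ty)$, where $q,q_\perp$ are the columns of some
$Q\in\cQ$ and $g_1,g_2$ are even probability densities in the H\"older class
$\bH(\beta,L)$.
\end{definition}

\citet{LR} proved that, for well separated rotations, the minimax risk over this
class is of order
\[
\big(\ln(\operatorname{card}\cQ)/n\big)^{\frac{\beta}{2\beta+1}},
\]
and that $\ln n$ replaces $\ln(\operatorname{card}\cQ)$ when $(\beta,L)$ is
unknown. Most of their work goes into the upper bounds. They select a rotation
from the data, which requires bias expansions in wrongly rotated coordinates and
the exponential inequality of \citet{HRB} for degenerate $U$-statistics. Their
minimax estimator starts from the adaptive one and improves it recursively, on
subsamples whose sizes involve the iterated logarithms of $n$.

We reach the same rates without selecting a rotation. For each pair $Q,D\in\cQ$
we build a statistic $M_{Q,D}$ that estimates $f(x)$ well as soon as
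\emph{either} $Q$ or $D$ is the true rotation. The matrix $(M_{Q,D})$ thus has
an accurate row and an accurate column. The number $\max_Q\min_DM_{Q,D}$ is at
least the smallest entry of that row and at most the largest entry of that
column, so it is accurate too. Each entry is a median over blocks of the sample,
and therefore only a variance has to be computed. This gives the minimax rate
directly. Adaptation is then an ordinary choice of one bandwidth.

\paragraph{Historical notes}
Dimension reduction through structural assumptions goes back to \citet{Stone}.
For densities, independence in a known coordinate system was exploited by
\citet{L13} and \citet{R15}, and \citet{ST} treated an unknown mixing matrix by
plug-in. Lower bounds for an unknown orientation in multi-index models were
recently given by \citet{S26}. We know of no proof of the upper bounds below
other than that of \citet{LR}.

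Several of our ingredients are borrowed. The vector $Z_{Q,D}$ in \eqref{eq:WZ}
is, up to signs, the one in the auxiliary estimator of \citet{LR}. They proved
its symmetry in $(Q,D)$ and an approximate form, for expectations, of
Lemma~\ref{lem:law}. Our empirical bound on the variance and our proof of the
lower bounds also follow their ideas. Pairwise estimators of a linear functional
on a union of convex sets were used by \citet{CL}, and \citet{JN} combined such
estimators by max--min and min--max. The median of block means is due to
\citet{NY}; see \citet{JL} for $U$-statistics. The bandwidth rule is that of
\citet{L90}. What we add is the pairwise statistic \eqref{eq:Phi}. With a radial
kernel its two unwanted terms cancel exactly in expectation, and this lets the
above devices work on the present non-convex classes.

\paragraph{Definitions, assumptions and notations}
We write $|\cdot|$ for the Euclidean norm, $Q=(q,q_\perp)$ and $D=(d,d_\perp)$
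for rotations and their columns, and
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Plane rotations, $J$ among them, commute, and $\Gamma D\Gamma=D^T$. For
$f\in\cF(\beta,L,\cQ)$ we fix any $Q_f\in\cQ$ in which $f$ factorizes as in
Definition~1.

\begin{definition}
Write $\beta=k+\alpha$ with an integer $k\ge0$ and $\alpha\in(0,1]$. The class
$\bH(\beta,L)$ is the set of $w\in C^k(\bR)$ with
$\max_{0\le j\le k}\|w^{(j)}\|_\infty\le L$ and
$|w^{(k)}(y)-w^{(k)}(z)|\le L|y-z|^\alpha$ for all $y,z$.
\end{definition}

To a pair $(Q,D)$ we attach $c=q^Td$ and $s=q_\perp^Td$, so that $Q^TD=cI+sJ$.
Throughout, $\cQ$ is \emph{$\delta$-separated} for some $\delta\in(0,1)$:
\[
\min(|c|,|s|)\ge\delta\qquad\text{for all distinct }Q,D\in\cQ .
\]
Both $\cQ$ and $\delta$ may depend on $n$. Put
\[
m=\operatorname{card}\cQ,\qquad \ell=1+\ln m .
\]
The angles of the rotations in $\cQ$ are at least $\delta$ apart, so
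$m\le2\pi/\delta$. Each of the conditions \eqref{eq:seplow} and \eqref{eq:sep}
below gives $\delta\ge n^{-b}$ for some $b<1$ and all large $n$. Under either of
them, therefore,
\begin{equation}\label{eq:ell}
\ell\le\ln n\qquad\text{for all large }n .
\end{equation}

Given $\mb>0$, we fix a bounded \emph{radial} kernel $K:\bR^2\to\bR$, supported
in the unit disc, with
\begin{equation}\label{eq:kernel}
\int K(y)\Pi(y)\,\rd y=\Pi(0)\qquad
\text{for all polynomials $\Pi$ of degree at most }2\mb,
\end{equation}
and we set $K_h(y)=h^{-2}K(y/h)$. One may take $K(y)=P(|y|^2)1_{\{|y|\le1\}}$,
where $P$ is the polynomial of degree at most $\lfloor\mb\rfloor$ that solves
the Gram system $\pi\int_0^1P(u)u^j\rd u=1_{\{j=0\}}$,
$0\le j\le\lfloor\mb\rfloor$. Indeed, the mean of $\Pi$ over the circle
$|y|^2=u$ is a polynomial in $u$ of degree at most $\lfloor\mb\rfloor$ with
constant term $\Pi(0)$.

\section{Main results}

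Theorems~\ref{th:lb}, \ref{th:ad} and \ref{th:mm} correspond to Theorems 2, 3
and 4 in the arXiv version of \citet{LR}.

\subsection{Lower bounds}

\begin{theorem}\label{th:lb}
Let $p\ge1$ and $L>0$. The infima below are over all estimators, and the
constants $\mathbf c_1,\mathbf c_2>0$ depend only on $x$, $\min(L,1)$ and the
smoothness indices.

{\rm(i)} For $0<\beta_1<\beta_2$ and any rotation $Q$,
\[
\liminf_{n\to\infty}\ \inf_{\widetilde f}\ \max_{\beta\in\{\beta_1,\beta_2\}}
\big(L^{1/\beta}\ln(n)/n\big)^{-\frac\beta{2\beta+1}}
\sup_{f\in\cF(\beta,L,\{Q\})}\risk[\widetilde f,f]\ge\mathbf c_1 .
\]

{\rm(ii)} If $\beta>0$ and
\begin{equation}\label{eq:seplow}
\delta\ge(\ln n)^{\frac{2\beta+2}{2\beta+1}}(L^2n)^{-\frac1{2\beta+1}},
\end{equation}
then
\[
\liminf_{n\to\infty}\ \big(L^{1/\beta}\ell/n\big)^{-\frac\beta{2\beta+1}}\
\inf_{\widetilde f}\sup_{f\in\cF(\beta,L,\cQ)}\risk[\widetilde f,f]
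\ge\mathbf c_2 .
\]
\end{theorem}

Assertion (i) is standard. \citet{LR} quote it from \citet{R15}, with a slightly
different normalization in $L$. We include it because the computation for (ii)
also yields it.

\subsection{Pointwise estimation rules}

The upper bounds use the separation condition of \citet{LR},
\begin{equation}\label{eq:sep}
\delta\ge\big(\ln(n)/n\big)^{\frac1{4\mb+2}} .
\end{equation}

\paragraph{Pairwise statistic}
For two observations $X,X'$ and $Q,D\in\cQ$ let
\begin{equation}\label{eq:WZ}
W_Q=\begin{pmatrix}q^T(X-x)\\ q_\perp^T(X'-x)\end{pmatrix},\qquad
Z_{Q,D}=cX+sJX'-QD\Gamma x,
\end{equation}
and, for a bandwidth $h>0$,
\begin{equation}\label{eq:Phi}
\Phi_{Q,D}(X,X')=
\begin{cases}
K_h(W_Q)+K_h(W_D)-K_h(Z_{Q,D}),&Q\ne D,\\
K_h(W_Q),&Q=D.
\end{cases}
\end{equation}

\paragraph{Family of estimators}
Let $r$ be an integer with $1\le r\le n/4$, and put $N=\lfloor n/(4r)\rfloor$.
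Take from the sample $2r-1$ disjoint blocks of $2N$ observations each. On the
first block compute
\[
T_{Q,D}=N^{-2}\sum_{k,l=1}^N\Phi_{Q,D}(X_k,X_{N+l}),
\]
and do the same on the others. Let $M_{Q,D}$ be the median of these $2r-1$
numbers, and define
\begin{equation}\label{eq:est}
\widehat f_{h,r}=\max_{Q\in\cQ}\ \min_{D\in\cQ}\ M_{Q,D}.
\end{equation}
Both choices of $r$ made below satisfy $r\le n/4$ for all large $n$.

\subsubsection{Adaptive rule}
Take $r=\lceil2p\ln n\rceil$ and
$\cH=\{2^{-j}:j=0,1,\ldots\}\cap[\ln^2(n)/n,1]$. Let $\cV$ be the set of
columns of the matrices in $\cQ$, and let $\widehat\mu_{v,h}$ be the proportion
of the $n$ observations that lie in the strip $\{y:|v^T(y-x)|\le h\}$. Set
\begin{gather*}
\widehat\Lambda=2+\max_{v\in\cV,\,h\in\cH}\widehat\mu_{v,h}/h,\qquad
\widehat\tau_h=52\|K\|_\infty\widehat\Lambda^{3/2}(Nh)^{-1/2},\\
\widehat h=\max\big\{h\in\cH:\ |\widehat f_{h,r}-\widehat f_{\eta,r}|
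\le2\widehat\tau_\eta\ \text{ for all }\eta\in\cH,\ \eta\le h\big\}.
\end{gather*}
The estimator $\widehat f=\widehat f_{\widehat h,r}$ depends on neither $\beta$
nor $L$.

\begin{theorem}\label{th:ad}
Let $p\ge1$ and $\mb>0$, and assume \eqref{eq:sep}. For every $\beta\in(0,\mb]$
and $L>0$,
\[
\limsup_{n\to\infty}\ \big(\ln(n)/n\big)^{-\frac\beta{2\beta+1}}
\sup_{f\in\cF(\beta,L,\cQ)}\risk[\widehat f,f]<\infty .
\]
\end{theorem}

\subsubsection{Minimax rule}
When $\beta$ and $L$ are known, take $\mb=\beta$ and
\[
\breve f=\widehat f_{h,r},\qquad r=\lceil p\ell\rceil,\qquad
h=(1+\pi L^2)^{-1}(\ell/n)^{\frac1{2\beta+1}} .
\]

\begin{theorem}\label{th:mm}
Let $p\ge1$, $\beta>0$ and $L>0$, and assume \eqref{eq:sep} with $\mb=\beta$.
Then
\[
\limsup_{n\to\infty}\ (\ell/n)^{-\frac\beta{2\beta+1}}
\sup_{f\in\cF(\beta,L,\cQ)}\risk[\breve f,f]<\infty .
\]
\end{theorem}

\step1 For $m\ge2$ we have $\ln m\le\ell\le3\ln m$, and $m=1$ is the case of a
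known rotation. Condition \eqref{eq:sep} with $\mb=\beta$ implies
\eqref{eq:seplow} for large $n$, so $\breve f$ attains the minimax rate.

\step2 The classes, the losses, the separation condition and the rates in
Theorems~\ref{th:ad} and \ref{th:mm} are those of \citet{LR}. Their
normalizations carry a power of $L$, and their adaptive bound takes a maximum
over two values of $\beta$. Since these parameters are fixed, neither affects
the finiteness of the upper limit. The estimators are different from theirs, and
we make no claim about their particular selection rules.

\section{Proofs of Theorems \ref{th:lb}--\ref{th:mm}}

In this section $n$ is large enough, the threshold depending neither on $f$ nor
on $\widetilde f$.

\subsection{Proof of Theorem \ref{th:lb}}

In case (i) put $\cQ=\{Q\}$, $\beta=\beta_1$ and $t=\ln n$. In case (ii) put
$t=\ell$. Define $h$ by $nL^2h^{2\beta+1}=t$. In both cases $t\le\ln n$, so
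$h\to0$.

\step1 Let $\phi$ be a centered Gaussian density whose variance is so large that
$\phi\in\bH(\beta,\min(L,1)/2)$; in case (i) we require the same for $\beta_2$.
Put $\nu=\phi(|x|+1)$. Fix an even $C^\infty$ function $\lambda:\bR\to[-1,2]$,
supported in $[-1,1]$, with $\lambda(0)=2$ and $\int\lambda=0$. Take $\kappa>0$
so small that $\kappa\lambda\in\bH(\beta,1/4)$, and for $Q\in\cQ$ set
\begin{gather*}
u_Q(z)=\kappa Lh^\beta\Big[\lambda\Big(\frac{z-q^Tx}h\Big)
+\lambda\Big(\frac{z+q^Tx}h\Big)\Big],\\
f_0(y)=\phi(y_1)\phi(y_2),\qquad
f_Q(y)=(\phi+u_Q)(q^Ty)\,\phi(q_\perp^Ty).
\end{gather*}
The function $u_Q$ is even, has integral zero and lies in $\bH(\beta,L/2)$. Its
support has length at most $4h$, and on it
$|u_Q|\le4\kappa Lh^\beta\le\nu\le\phi$. Hence $f_Q\in\cF(\beta,L,\cQ)$. Being
rotation invariant, $f_0$ belongs to every class in the statement. Moreover,
\[
f_Q(x)-f_0(x)\ge\kappa\nu Lh^\beta
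=\kappa\nu\big(L^{1/\beta}t/n\big)^{\frac\beta{2\beta+1}}=:2\Delta .
\]

\step2 We have $f_Q/f_0=1+\psi_Q$, where $\psi_Q(y)=(u_Q/\phi)(q^Ty)$ is
centered under $f_0$ and bounded by $4\kappa Lh^\beta/\nu$. Under $f_0$ the
density of $q^TX$ is at most $1$, and for $D\ne Q$ that of $(q^TX,d^TX)$ is at
most $1/|s|\le1/\delta$. With $a=64\kappa^2/\nu^2$ this gives
\[
n\bE_{f_0}\psi_Q^2(X)\le at,\qquad
n\bE_{f_0}\psi_Q(X)\psi_D(X)\le4ath/\delta .
\]
So the likelihood ratio $\cL$ of $\overline\bP=m^{-1}\sum_Q\bP_{f_Q}$ with
respect to $\bP_{f_0}$ satisfies
\begin{equation}\label{eq:chi}
\bE_{f_0}\cL^2=m^{-2}\sum_{Q,D}\big(1+\bE_{f_0}\psi_Q(X)\psi_D(X)\big)^n
\le m^{-1}e^{at}+(1-m^{-1})e^{4ath/\delta}.
\end{equation}

\step3 Given $\widetilde f$, let $R_0=\risk[\widetilde f,f_0]$,
$R_1=\max_Q\risk[\widetilde f,f_Q]$ and $A=\{\widetilde f\ge f_0(x)+\Delta\}$.
Markov's inequality gives $\bP_{f_0}(A)\le R_0/\Delta$ and
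$\overline\bP(A^c)\le R_1/\Delta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:test}
1=\overline\bP(A^c)+\bE_{f_0}[\cL1_A]
\le R_1/\Delta+\big(\bE_{f_0}[\cL^2]\,R_0/\Delta\big)^{1/2}.
\end{equation}

In case (ii) decrease $\kappa$ so that $a\le1$. We have $th\le\delta$ by
\eqref{eq:seplow}, so \eqref{eq:chi} gives $\bE_{f_0}\cL^2\le e+e^4$. Then
\eqref{eq:test} forces $\max(R_0,R_1)\ge\Delta/100$.

In case (i) let $\gamma=\frac{\beta_2}{2\beta_2+1}-\frac{\beta_1}{2\beta_1+1}>0$
and decrease $\kappa$ so that $a\le\gamma/2$. As $m=1$, \eqref{eq:chi} gives
$\bE_{f_0}\cL^2\le n^{\gamma/2}$. If
$R_0\ge(L^{1/\beta_2}\ln(n)/n)^{\beta_2/(2\beta_2+1)}$, we are done. Otherwise
$\bE_{f_0}[\cL^2]R_0/\Delta=O(n^{-\gamma/2}\ln^\gamma n)$, and \eqref{eq:test}
gives $R_1\ge\Delta/2$. \qed

\subsection{Proofs of Theorems \ref{th:ad} and \ref{th:mm}}

Both theorems follow from one moment bound for \eqref{eq:est}. We state it after
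the three lemmas behind it; the proofs are in Section~\ref{sec:aux}. Fix
$f\in\cF(\beta,L,\cQ)$ with $\beta\le\mb$, let $X,X'$ be independent with
density $f$, and put
\[
f_h(x)=\bE_fK_h(X-x),\qquad \mu_{v,h}=\bP_f\big(|v^T(X-x)|\le h\big),\qquad
\Lambda_h=1+\max_{v\in\cV}\mu_{v,h}/h .
\]
For a unit vector $v$ we have $v^TX=a_1\xi_1+a_2\xi_2$ with
$\max(|a_1|,|a_2|)\ge1/\sqrt2$, so the density of $v^TX$ is at most $\sqrt2L$.
Hence
\begin{equation}\label{eq:Lambda}
\mu_{v,h}\le3Lh,\qquad 1\le\Lambda_h\le1+3L .
\end{equation}
We work with bandwidths such that
\begin{equation}\label{eq:h}
1/N\le h\le1,\qquad \pi L^2h\le\delta^2 .
\end{equation}

\begin{lemma}\label{lem:law}
If $Q=Q_f$, then for every rotation $D$,
\[
|W_Q|\law|X-x|,\qquad |Z_{Q,D}|\law|Z_{D,Q}|\law|W_D| .
\]
\end{lemma}

\begin{lemma}\label{lem:var}
If $Q,D\in\cQ$, $Q_f\in\{Q,D\}$ and \eqref{eq:h} holds, then
\[
\bE_fT_{Q,D}=f_h(x),\qquad
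\operatorname{Var}_fT_{Q,D}\le27\|K\|_\infty^2\Lambda_h^3/(Nh).
\]
\end{lemma}

\begin{lemma}\label{lem:med}
Let $M$ be the median of independent random variables $Y_1,\ldots,Y_{2r-1}$
with $\bE(Y_j-\theta)^2\le\sigma^2$ for all $j$. Then
$\bE|M-\theta|^{2r}\le(2\sigma)^{2r}$.
\end{lemma}

\begin{proposition}\label{prop}
If $r\ge\ell$ and \eqref{eq:h} holds, then
\[
\big(\bE_f|\widehat f_{h,r}-f(x)|^{2r}\big)^{\frac1{2r}}
\le\|K\|_\infty\big[10L^2h^\beta+18\Lambda_h^{3/2}(Nh)^{-1/2}\big].
\]
\end{proposition}

\subsubsection{Proof of Theorem \ref{th:ad}}

\step1 Let $h^*$ be the largest element of $\cH$ not exceeding
$(1+10L^2)^{-2}(\ln(n)/n)^{1/(2\beta+1)}$. It exists and is at least half of this
number. We have $N\asymp n/\ln n$ and $N\le n/\ln n$. Together with
\eqref{eq:sep} and $\beta\le\mb$, this shows that every $h\in\cH$ with
$h\le h^*$ satisfies \eqref{eq:h} and $10L^2h^\beta\le(Nh)^{-1/2}$. Also
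$r\ge\ell$ by \eqref{eq:ell}. Since $19e<52$, Proposition~\ref{prop} and Markov's
inequality give, for these $h$,
\begin{equation}\label{eq:dev1}
\bP_f\big(|\widehat f_{h,r}-f(x)|>52\|K\|_\infty\Lambda_h^{3/2}(Nh)^{-1/2}\big)
\le e^{-2r}\le n^{-4p}.
\end{equation}
Bernstein's inequality says that the frequency of an event of probability $\mu$
in $n$ independent trials differs from $\mu$ by more than $z$ with probability
at most $2\exp\{-nz^2/(2\mu+2z/3)\}$. By \eqref{eq:Lambda}, for all $v\in\cV$
and $h\in\cH$,
\begin{equation}\label{eq:dev2}
\bP_f\big(|\widehat\mu_{v,h}-\mu_{v,h}|>h\big)\le2\exp\{-\ln^2(n)/(6L+1)\}.
\end{equation}
Let $B$ be the union of the events in \eqref{eq:dev1} and \eqref{eq:dev2}. As
$\operatorname{card}\cH=O(\ln n)$ and $\operatorname{card}\cV\le2m\le n$, we
have $\bP_f(B)\le n^{-3p}$.

\step2 Outside $B$ we have $\Lambda_h\le\widehat\Lambda\le3+3L$ for all
$h\in\cH$, and so $|\widehat f_{h,r}-f(x)|\le\widehat\tau_h$ for all $h\le h^*$
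in $\cH$. Since $\widehat\tau_h$ decreases in $h$, it follows that
$\widehat h\ge h^*$. Therefore
\[
|\widehat f-f(x)|\le|\widehat f_{\widehat h,r}-\widehat f_{h^*,r}|
+|\widehat f_{h^*,r}-f(x)|\le3\widehat\tau_{h^*}
\le C\big(\ln(n)/n\big)^{\frac\beta{2\beta+1}},
\]
where $C$ depends only on $p$, $L$ and $K$. On $B$ we use the trivial bound
$|\widehat f-f(x)|\le3\|K\|_\infty n^2+L^2$, which contributes $O(1/n)$ to the
risk. \qed

\subsubsection{Proof of Theorem \ref{th:mm}}

By \eqref{eq:ell} we have $N\asymp n/\ell$, so $h^\beta$ and $(Nh)^{-1/2}$ are
both of order $(\ell/n)^{\beta/(2\beta+1)}$. In particular $1/N\le h\le1$. By
\eqref{eq:ell} and \eqref{eq:sep},
$\pi L^2h\le(\ln(n)/n)^{1/(2\beta+1)}\le\delta^2$. Since $r\ge\ell$ and
$2r\ge p$, the theorem follows from Proposition~\ref{prop} and
\eqref{eq:Lambda}. \qed

\section{Proofs of Lemmas \ref{lem:law}--\ref{lem:med} and Proposition
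\ref{prop}}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:law}]
Write $X=Q\xi$ and $X'=Q\xi'$. The variables $\xi_1,\xi_2,\xi_1',\xi_2'$ are
independent and symmetric, and $\xi_2\law\xi_2'$. Thus
$W_Q=(\xi_1,\xi_2')^T-Q^Tx\law Q^T(X-x)$, which is the first claim. Next,
$Q^TD=cI+sJ$, $Q^TJQ=J$ and $\Gamma D\Gamma=D^T$ give
\[
W_D=\begin{pmatrix}c\xi_1+s\xi_2\\-s\xi_1'+c\xi_2'\end{pmatrix}-D^Tx,\qquad
\Gamma Q^TZ_{Q,D}
=\begin{pmatrix}c\xi_1-s\xi_2'\\-s\xi_1'-c\xi_2\end{pmatrix}-D^Tx .
\]
The substitution $(\xi_2,\xi_2')\mapsto(-\xi_2',-\xi_2)$ preserves the joint law
and turns the first vector into the second. As $\Gamma Q^T$ is orthogonal,
$|Z_{Q,D}|\law|W_D|$. Finally, $Z_{D,Q}=cX-sJX'-QD\Gamma x$ has the law of
$Z_{Q,D}$, because $X'\law-X'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
The kernel is radial, so Lemma~\ref{lem:law} gives $\bE_fK_h(W_{Q_f})=f_h(x)$.
It also shows that, for $Q\ne D$, the other two terms of \eqref{eq:Phi} cancel
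in expectation. This proves the formula for the mean.

Let $V=V(X,X')$ be any of the at most three vectors that occur in $\Phi_{Q,D}$,
and let $A=\{|V|\le h\}$. We claim that
\begin{equation}\label{eq:A}
\bP_f(A)\le(\Lambda_hh)^2,\qquad \bP_f(A\mid X)\le\Lambda_hh,\qquad
\bP_f(A\mid X')\le\Lambda_hh .
\end{equation}
If $V$ is $W_Q$ or $W_D$, the event $A$ confines each of $X$ and $X'$ to a fixed
strip of probability at most $\Lambda_hh$, and \eqref{eq:A} follows by
independence. If $V=Z_{Q,D}$, the first bound reduces to the previous case by
Lemma~\ref{lem:law}. Moreover $f\le L^2$, so the density of $V$ is at most
$L^2/s^2$ given $X$, and at most $L^2/c^2$ given $X'$. By separation and
\eqref{eq:h}, both conditional probabilities are at most
$\pi h^2L^2/\delta^2\le h$.

Now put $V_{kl}=V(X_k,X_{N+l})$ and $A_{kl}=\{|V_{kl}|\le h\}$. The variables
$K_h(V_{kl})$ have a common mean, so
\[
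\operatorname{Cov}_f\big(K_h(V_{kl}),K_h(V_{k'l'})\big)
\le\|K\|_\infty^2h^{-4}\,\bP_f(A_{kl}\cap A_{k'l'}).
\]
The covariance vanishes if $k\ne k'$ and $l\ne l'$. For the $N^2$ terms with
$(k,l)=(k',l')$, the probability is at most $(\Lambda_hh)^2$. The remaining
terms, fewer than $2N^3$ in number, share exactly one observation. Conditioning
on it and using \eqref{eq:A} bounds the probability by
$\Lambda_hh\,\bP_f(A)\le(\Lambda_hh)^3$. Since $Nh\ge1$ and $\Lambda_h\ge1$,
\[
\operatorname{Var}_f\Big(N^{-2}\sum_{k,l}K_h(V_{kl})\Big)
\le\|K\|_\infty^2\Big[\frac{\Lambda_h^2}{(Nh)^2}+\frac{2\Lambda_h^3}{Nh}\Big]
\le\frac{3\|K\|_\infty^2\Lambda_h^3}{Nh}.
\]
The statistic $T_{Q,D}$ is a signed sum of at most three such averages, so its
variance is at most nine times this bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:med}]
At least $r$ indices $j$ satisfy $|Y_j-\theta|\ge|M-\theta|$. Hence
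\[
|M-\theta|^{2r}\le\sum_{S}\prod_{j\in S}(Y_j-\theta)^2,
\]
where $S$ runs over the $r$-element subsets of $\{1,\ldots,2r-1\}$. There are
fewer than $4^r$ terms, and each has expectation at most $\sigma^{2r}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
$\mathbf{1^0}.$ By the definition \eqref{eq:est},
\[
\min_{D\in\cQ}M_{Q_f,D}\le\widehat f_{h,r}\le\max_{Q\in\cQ}M_{Q,Q_f}.
\]
So $|\widehat f_{h,r}-f_h(x)|$ is at most the largest of the $2m-1$ numbers
$|M_{Q,D}-f_h(x)|$ with $Q_f\in\{Q,D\}$. Let $\sigma^2$ be the variance bound of
Lemma~\ref{lem:var}. By Lemma~\ref{lem:med} and $2m\le e^\ell\le e^r$,
\[
\big(\bE_f|\widehat f_{h,r}-f_h(x)|^{2r}\big)^{\frac1{2r}}
\le(2m)^{\frac1{2r}}\,2\sigma\le2\sqrt e\,\sigma
\le18\|K\|_\infty\Lambda_h^{3/2}(Nh)^{-1/2}.
\]

\step2 It remains to bound the bias. Put $y=Q_f^Tx$. As $K$ is radial,
\[
f_h(x)=\int K(z)\,G_1(z_1)G_2(z_2)\,\rd z,\qquad G_i(z_i)=g_i(y_i+hz_i).
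\]
Let $P_i$ be the Taylor polynomial of $G_i$ at $0$ of degree
$\lceil\beta\rceil-1$. On $[-1,1]$ we have $|G_i|\le L$ and
$|G_i-P_i|\le Lh^\beta$, and so $|P_i|\le2L$. Thus
$|G_1G_2-P_1P_2|\le3L^2h^\beta$ on the unit disc. By \eqref{eq:kernel},
$\int K(z)P_1(z_1)P_2(z_2)\,\rd z=G_1(0)G_2(0)=f(x)$. Therefore
\[
|f_h(x)-f(x)|\le3\pi\|K\|_\infty L^2h^\beta\le10\|K\|_\infty L^2h^\beta,
\]
and the triangle inequality completes the proof.
\end{proof}

\end{document}
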